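\documentclass[aps,pra,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\DeclareMathOperator{\arsinh}{arsinh}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}

\begin{document}

\title{A Convergent Effective Theory of Many Interacting Cavity Rydberg Polaritons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rydberg-dressed atoms in an optical resonator make single photons interact strongly enough to form correlated matter~\cite{Jia2018,Clark2020}. Renormalized models of this system~\cite{GSS,Magro2026} are confined to two excitations and are validated by comparison with numerics. We construct an effective theory with a proven error bound for any number $n$ of photons, any number of modes, arbitrary Rydberg interactions and moving atoms. It is assembled from clusters of at most $K$ atoms whose losses and light-matter couplings are renormalized together. Every bounded observable of the output light is reproduced with error at most $(ey/n)^{2n}e^{-y}$, where $y=2(K+1)\arsinh C^{-1/2}>n$ and $C$ is the collective cooperativity. The atom number, the interaction strength and the duration of the experiment do not otherwise enter. The exponent is optimal: for general interactions, every theory built from $K$-atom data errs by at least $e^{-y}$ on some two-photon experiment. We also show that the cloud may be replaced by a weighted average of small random subclouds, and we find the optimal scaling of their size.
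\end{abstract}

\maketitle

\section{Introduction}

Rydberg electromagnetically induced transparency (EIT) gives optical photons strong interactions~\cite{Peyronel2012}, and multimode resonators give them mass and synthetic magnetic fields~\cite{Schine2016}. Experiments with Rydberg ensembles in cavities have produced a polaritonic quantum dot~\cite{Jia2018}, two-photon Laughlin states~\cite{Clark2020} and photonic gates~\cite{Stolz2022}. A microscopic description of $n$ polaritons in $N$ atoms needs of order $N^n$ states, so larger experiments call for a reduced description.

Georgakopoulos, Sommer and Simon~\cite{GSS} posed the problem of finding a multimode, many-body theory whose Hilbert space does not grow with $N$. For two excitations in one mode they gave a six-state model whose parameters are sums over atom pairs. It rests on an ansatz for the two-polariton wavefunction, which they tested numerically. Grankin \emph{et al.} solved the weakly driven single-mode problem at the two-photon level~\cite{Grankin2015} and treated three photons with Faddeev equations~\cite{Grankin2018}. Kalinowski \emph{et al.} obtained three-body terms to second order in the ratio of blockade radius to system size~\cite{Kalinowski}. Most recently, Magro, Garcia and Ourjoumtsev~\cite{Magro2026} derived an accurate small model of a driven Gaussian cloud, keeping two excitations and treating the discarded states as a memoryless continuum. To our knowledge, no reduced theory has an error bound at arbitrary blockade strength and photon number. Nor is it known how much information about the cloud such a theory must use.

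In this paper we show that the answer is set by the collective cooperativity $C$. Clusters of $\sqrt{1+C}\,\ln(16^n/\epsilon)$ atoms determine the outgoing light to accuracy $\epsilon$. At fixed $n\ge2$ and for general interactions, the convergence rate that we obtain cannot be improved.

Several of our tools have a history. Linked-cluster expansions have been developed for open lattices~\cite{Biella} and light-matter systems~\cite{Schellenberger}. Deforming a model to make its perturbation series converge is the idea of the homotopic action~\cite{Kim}. Large ensembles have been approximated by sampling emitters~\cite{Eyles} and by expanding in inverse emitter number~\cite{PerezSanchez}. Our lower bounds adapt the polynomial method of quantum query complexity~\cite{Beals,Zhandry} and its dual form~\cite{BIVW}. What is new here is the deformation itself, the interaction-independent error bounds, and their optimality.

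Section~\ref{model} defines the model. In section~\ref{loss} we derive a dissipation inequality from which the interactions drop out. Section~\ref{cluster} uses it to construct the renormalized theory, and section~\ref{stationary} extends the construction to stationary correlation functions. In section~\ref{limits} we prove that the convergence rate is optimal. Section~\ref{decimation} gives a second form of the theory, suited to random sampling, and section~\ref{outlook} discusses scope and open questions.

\begin{center}
\begin{tabular}{|l|c|}
\hline
\multicolumn{2}{|c|}{Table of Results}\\ \hline
Renormalized cluster theory and its error & \eqref{theory}, \eqref{upper}\\ \hline
Stationary $n$-photon correlations & \eqref{statbound}\\ \hline
Optimal convergence rate & \eqref{minimax}\\ \hline
Decimated ensemble and its error & \eqref{decimated}\\ \hline
Minimal sample size & \eqref{samplelower}\\ \hline
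\end{tabular}
\end{center}

\section{Atoms, Resonator and Input Light}\label{model}

We consider $N$ atoms with ground, excited and Rydberg levels $g,e,r$, coupled to $M$ resonator modes $a_\mu$. The atoms are not approximated as bosons. With $\hbar=1$ and $\sigma_j=|g\rangle\langle e|_j$, the Hamiltonian is $H=H_0+B$, where
\begin{align}
H_0&=H_{\rm phot}+\sum_j\Big[\delta_{e,j}n^e_j+\delta_{2,j}n^r_j+\Big(\frac{\Omega_j}{2}|r\rangle\langle e|_j+{\rm h.c.}\Big)\Big]+\sum_{j<k}V_{jk}n^r_jn^r_k,\\
B&=\frac12\sum_{j,\mu}\big(g_{j\mu}\sigma_j^\dagger a_\mu+{\rm h.c.}\big).
\end{align}
Here $H_{\rm phot}$ is any number-conserving photonic Hamiltonian, for instance that of a Landau level, and the $V_{jk}$ are arbitrary real numbers. All coefficients may be bounded, piecewise continuous functions of time. This covers control pulses and atoms moving on prescribed trajectories. We write $n_c,n_e,n_r$ for the total numbers of cavity photons, excited atoms and Rydberg atoms.

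Each mode decays at rate $\kappa>0$ through one or more ports. Each atom decays independently to $g$, at rates $\gamma_e>0$ and $\gamma_r\ge0$. We label all these channels by $\alpha$ and call their lowering operators $\ell_\alpha$, so that
\begin{equation}
\sum_\alpha\ell_\alpha^\dagger\ell_\alpha=D+\gamma_rn_r,\qquad D\equiv\kappa n_c+\gamma_en_e.
\end{equation}
An optical path that bypasses the resonator is a channel with $\ell_\alpha=0$.

The input light comes from a cascaded source~\cite{Cascade}, the standard representation of quantum pulses~\cite{Kiilerich}. The source is a finite-dimensional system holding $n_s\le n$ quanta. It feeds channel $\alpha$ through an operator $c_\alpha(t)$ that lowers $n_s$ by one, with $c_\alpha=0$ for the atomic channels. Its own Hamiltonian conserves $n_s$ and is included in $H_0$. The jump operators and the no-jump generator are
\begin{equation}
L_\alpha=c_\alpha+\ell_\alpha,\qquad
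A=-iH-\sum_\alpha\Big(\tfrac12c_\alpha^\dagger c_\alpha+\tfrac12\ell_\alpha^\dagger\ell_\alpha+\ell_\alpha^\dagger c_\alpha\Big).
\end{equation}
In the initial state $\psi_0$ the source is arbitrary, the resonator is empty and all atoms are in $g$.

We keep all emitted quanta. If $U$ is the propagator of $A$, the joint state $\Psi(t)$ of system and emitted field has the components
\begin{equation}\label{record}
U(t,t_k)L_{\alpha_k}U(t_k,t_{k-1})\cdots L_{\alpha_1}U(t_1,0)\psi_0,\qquad 0<t_1<\dots<t_k<t.
\end{equation}
Its squared norm is summed over $k$ and the channels and integrated over the times. The number of jumps, denoted $n_J$, never exceeds $n$. Tracing out the field gives the full master equation. The quantity to be predicted is
\begin{equation}
p=\langle\Psi(T)|O|\Psi(T)\rangle,
\end{equation}
where $T$ is any time and $O$ is any Hermitian operator on the optical output channels with $\|O\|\le1$. Examples are the probability of a pattern of detector clicks and the fidelity with a Laughlin state.

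Finally, let $C>0$ satisfy $\|g(t)\|^2\le C\kappa\gamma_e$ at all times, where $\|g\|$ is the largest singular value of the matrix $g_{j\mu}$. For a uniform cloud with collective coupling $G$ to each mode, $C=G^2/\kappa\gamma_e$, however many modes there are.

\section{Loss Limits the Light-Matter Exchange}\label{loss}

The interactions can be arbitrarily large, so we cannot expand in them. We expand instead in $B$, which connects only the two lossy degrees of freedom. The Cauchy-Schwarz inequality gives, in any state,
\begin{equation}\label{Bbound}
2|\langle B\rangle|\le2\|g\|\sqrt{\langle n_c\rangle\langle n_e\rangle}\le\sqrt C\,\langle D\rangle.
\end{equation}

To use this we need a norm that decreases at a rate proportional to $\langle D\rangle$, whereas the ordinary norm of $\Psi$ is conserved. Fix $0<q<1$ and define
\begin{equation}
\langle\Phi,\Psi\rangle_q=\langle\Phi|q^{\,n_J-n_s}|\Psi\rangle,\qquad
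\|\Psi\|_D^2=\langle\Psi,D\Psi\rangle_q,\qquad \theta=\frac{1-q}{1+q}.
\end{equation}
The weight commutes with all atomic and cavity operators, so Eq.~\eqref{Bbound} also holds in this inner product. Since $|n_J-n_s|\le n$,
\begin{equation}\label{equiv}
q^n\|\Psi\|^2\le\|\Psi\|_q^2\le q^{-n}\|\Psi\|^2.
\end{equation}

Suppose that between jumps $\dot\Psi=A\Psi+F$, where $F$ is an additional term. Differentiating the norm, including the upper limit of the integral over the last jump time, gives
\begin{equation}
\frac{d}{dt}\|\Psi\|_q^2=2\Real\langle\Psi,A\Psi+F\rangle_q+q\sum_\alpha\|L_\alpha\Psi\|_q^2 .
\end{equation}
The Hamiltonian drops out, because it is Hermitian and commutes with the weight. Since $c_\alpha$ lowers $n_s$, we have $\langle\Psi,c_\alpha^\dagger c_\alpha\Psi\rangle_q=q^{-1}\|c_\alpha\Psi\|_q^2$. With $X=c_\alpha\Psi$ and $Y=\ell_\alpha\Psi$, channel $\alpha$ therefore contributes
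\begin{align}
&-q^{-1}\|X\|_q^2-\|Y\|_q^2-2\Real\langle Y,X\rangle_q+q\|X+Y\|_q^2\nonumber\\
&\qquad=-(q^{-1}-1)\|X\|_q^2-(1-q)\|X+Y\|_q^2\le-\theta\|Y\|_q^2 .
\end{align}
The last step maximizes over $X$. Summing over channels,
\begin{equation}\label{dissipation}
\boxed{\ \frac{d}{dt}\|\Psi\|_q^2\le-\theta\|\Psi\|_D^2+2\Real\langle\Psi,F\rangle_q\ }
\end{equation}
Neither $V_{jk}$ nor any other parameter of $H_0$ appears.

\section{Renormalized Cluster Theory}\label{cluster}

A bare expansion in $B$ fails at long times once $C>1$. Even for two-level atoms, the resonant cavity field is proportional to $1/(1+C)$. The remedy is to increase the losses as the coupling is turned down, keeping the sum of their squares fixed.

Let $R=\sqrt{\theta^2+C}$. For complex $u$ with $|u|<1$, define $f(u)$ and $h(u)$ by
\begin{equation}\label{fh}
\theta f=R\,\frac{1-u^2}{1+u^2},\qquad \sqrt C\,h=R\,\frac{2u}{1+u^2}.
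\end{equation}
Leave the jump operators unchanged, and replace the no-jump generator by
\begin{equation}\label{deformed}
A(u)=A-\frac\theta2(f-1)D-i(h-1)B.
\end{equation}
At $u=0$ the atoms are decoupled from the light. The physical model, $f=h=1$, is reached at $u=\sqrt{v_\theta}$, where
\begin{equation}
v_\theta=\frac{R-\theta}{R+\theta}=\exp\Big(-2\arsinh\frac{\theta}{\sqrt C}\Big)<1.
\end{equation}

\emph{The deformed evolution is bounded.} From Eq.~\eqref{fh},
\[
\theta\Real f=R\,\frac{1-|u|^4}{|1+u^2|^2},\qquad
\sqrt C\,\Imag h=R\,\frac{2(1-|u|^2)\Imag u}{|1+u^2|^2}.
\]
Using $|1+u^2|^2=(1+|u|^2)^2-4(\Imag u)^2$, we find
\begin{equation}\label{margin}
\theta\Real f-\sqrt C\,|\Imag h|=\frac{R(1-|u|^2)}{1+|u|^2+2|\Imag u|}\ge\frac R4(1-|u|^2)>0.
\end{equation}
Now put $F=[A(u)-A]\Psi$ in Eq.~\eqref{dissipation} and apply Eq.~\eqref{Bbound}. The deformed state $\Psi_u$ obeys
\[
\frac{d}{dt}\|\Psi_u\|_q^2\le-\big(\theta\Real f-\sqrt C|\Imag h|\big)\|\Psi_u\|_D^2\le0 .
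\]
By Eq.~\eqref{equiv}, $\|\Psi_u(T)\|\le q^{-n}$. The propagators in Eq.~\eqref{record} are entire in $f$ and $h$. Hence
\begin{equation}
P=\langle\Psi_{\bar u}(T)|O|\Psi_u(T)\rangle
\end{equation}
is analytic in the whole unit disk, and $|P|\le q^{-2n}$ there.

\emph{Low orders involve few atoms.} Multiply the couplings of atom $j$ by a factor $\lambda_j$. Consider the parity of the following number: the excitation of atom $j$ plus the quanta that it has spontaneously emitted. This unitary operator reverses the sign of $\lambda_j$, and it leaves $O$, $\psi_0$ and the rest of the evolution unchanged. Therefore $P$ is even in each product $\lambda_jh$ separately. In particular, it depends on $u$ only through $v=u^2$, and we may write $P(v)=\sum_mP_mv^m$, with $p=P(v_\theta)$.

For a set $S$ of atoms, let $P_S(v)$ be the same function for the system that contains only those atoms, with $f$ and $h$ unchanged. This amounts to setting $\lambda_j=0$ outside $S$. Define the connected parts
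\begin{equation}
P_S^{\rm c}=\sum_{S'\subseteq S}(-1)^{|S|-|S'|}P_{S'},\qquad\text{so that}\qquad P=\sum_SP_S^{\rm c}.
\end{equation}
The function $P_S^{\rm c}$ vanishes if $\lambda_j=0$ for any $j\in S$. Being even, it is divisible by $\prod_{j\in S}(\lambda_jh)^2=O(v^{|S|})$. Its Taylor coefficients $P^{\rm c}_{S,m}$ thus vanish for $m<|S|$, and $P_m$ receives contributions only from clusters of at most $m$ atoms.

\emph{Truncation.} We sum the series with Babenko's weights~\cite{Babenko}. The effective theory of order $K$ is
\begin{equation}\label{theory}
\boxed{\ p^{[K]}=\sum_{|S|\le K}\ \sum_{m=|S|}^{K}\Big(1-v_\theta^{2(K+1-m)}\Big)\,v_\theta^m\,P^{\rm c}_{S,m}\ }
\end{equation}
Each term is found by solving a problem with at most $K$ atoms, in which the interactions are kept to all orders. The cavity and atoms of that problem have at most $\binom{M+2K+n}{n}$ states. The error is
\begin{equation}\label{poisson}
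p-p^{[K]}=v_\theta^{K+1}\sum_{m\ge0}P_mv_\theta^{|m-K-1|}
=v_\theta^{K+1}\int_0^{2\pi}\frac{d\varphi}{2\pi}\,P(e^{i\varphi})\,e^{-i(K+1)\varphi}\,\frac{1-v_\theta^2}{|1-v_\theta e^{i\varphi}|^2},
\end{equation}
where $P(e^{i\varphi})$ is the boundary value of the bounded function $P$. The last factor is the Poisson kernel, which is positive and has unit mean. Therefore $|p-p^{[K]}|\le q^{-2n}v_\theta^{K+1}$.

It remains to choose $q$. Put
\begin{equation}
\chi=2\arsinh\frac1{\sqrt C}=\ln\frac{\sqrt{1+C}+1}{\sqrt{1+C}-1},\qquad y=(K+1)\chi .
\end{equation}
Concavity of $\arsinh$ and the inequality $\theta\ge1-2q$ give $v_\theta^{K+1}\le e^{-\theta y}\le e^{-y+2qy}$. For $y>n$ we take $q=n/y$ and obtain our main result:
\begin{equation}\label{upper}
\boxed{\ |p-p^{[K]}|\le\Big(\frac{e\,y}{n}\Big)^{2n}e^{-y}\ }
\end{equation}
It holds for every $N$, $M$, $T$, $V_{jk}$, control field, input state and observable of section~\ref{model}.

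Because $ey/n\le4e^{y/4n}$, the bound is at most $16^ne^{-y/2}$. Also $\chi\ge2/\sqrt{1+C}$. Accuracy $\epsilon<1$ is therefore guaranteed once
\begin{equation}
K+1\ge\sqrt{1+C}\,\ln(16^n/\epsilon).
\end{equation}
The benchmark parameters of Ref.~\cite{GSS} are $G=\gamma_e=2\pi\times6$~MHz and $\kappa=2\pi\times1.6$~MHz, so $C=3.75$ and $e^{-\chi}\approx0.37$. For $n=2$ and $K=20$, the right side of Eq.~\eqref{upper} is then below $10^{-3}$. The two-excitation manifold of such a cluster has $801$ states in a single-mode resonator, against about $10^6$ for $700$ atoms. Appendix~\ref{sums} shows how to evaluate the sum over clusters with a number of samples that does not depend on $N$.

\section{Stationary Photon Correlations}\label{stationary}

The figure of merit in Ref.~\cite{GSS} is $g_2(0)$ under a weak continuous probe. The same construction gives $g_n(0)$ for every $n$. Remove the source, take $H$ time independent in the frame of the probe, and assume $\gamma_*=\min(\kappa,\gamma_e,\gamma_r)>0$. To leading order in a drive on mode $a_{\rm in}$, the steady-state correlations factorize into amplitudes~\cite{Grankin2015}. These follow from $A\psi_k=ia_{\rm in}^\dagger\psi_{k-1}$, with $\psi_0$ the vacuum. For a detected mode $a$ with $\mathcal A_1\ne0$,
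\[
g_n(0)=|\mathcal A_n|^2/|\mathcal A_1|^{2n},\qquad \mathcal A_n=\langle\psi_0|a^n|\psi_n\rangle .
\]

We deform $A$ as in Eq.~\eqref{deformed}, now with $\theta=1$. On the $k$-excitation manifold, Eqs.~\eqref{Bbound} and \eqref{margin} give
\[
-2\Real\langle\psi|A(u)|\psi\rangle\ge\tfrac14(1-|v|)\,k\gamma_*\|\psi\|^2 .
\]
Thus $A(u)$ is invertible there for $k\ge1$, and $\sqrt k\,\|\psi_k\|\le8\|\psi_{k-1}\|/[(1-|v|)\gamma_*]$. It follows that $\mathcal A_n$ is analytic in the unit disk, with
\[
|\mathcal A_n(v)|\le\sqrt{n!}\,\|\psi_n\|\le\big[8/\big((1-|v|)\gamma_*\big)\big]^n .
\]
Every atom starts and ends in $g$, so the parity and cluster arguments apply unchanged.

Set $\rho=(K+1)/(K+1+n)$. For $y>n$, the physical point $v=e^{-\chi}$ lies inside the disk of radius $\rho$. Apply Eqs.~\eqref{theory} and \eqref{poisson} to the function $z\mapsto\mathcal A_n(\rho z)$ at $z=e^{-\chi}/\rho$. Since $\rho^{-K-1}\le e^n$, the resulting $K$-atom approximation obeys
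\begin{equation}\label{statbound}
\boxed{\ |\mathcal A_n-\mathcal A_n^{[K]}|\le\Big[\frac{8e(K+1+n)}{n\gamma_*}\Big]^ne^{-y}\ }
\end{equation}

\section{Limits on Any Few-Atom Theory}\label{limits}

We now show that no other renormalization scheme converges at a better rate. The \emph{$K$-atom data} of a cloud are the unordered list of all its subclouds of at most $K$ atoms. Each entry records the single-atom parameters and mutual interactions, but not the labels of the atoms. A \emph{$K$-atom theory} is any prediction for $p$, linear or not, that depends on the cloud only through these data. Equation~\eqref{theory} is such a theory. A model whose parameters are pair sums, as in Ref.~\cite{GSS}, has $K=2$. We construct two clouds that have the same $K$-atom data and different responses.

We use a classical result of Chebyshev~\cite{Achieser}. For $z>1$, the best uniform approximation of $1/(z-t)$ on $[-1,1]$ by polynomials of degree at most $d$ has error $(z-\sqrt{z^2-1})^d/(z^2-1)$. This error is attained with alternating signs at $d+2$ points. With $z=1+2/C$, the best error for $1/(1+Cx)$ on $[0,1]$ is
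\begin{equation}\label{cheb}
E_d(C)=\frac{C}{2(1+C)}\,e^{-d\chi}.
\end{equation}

\emph{The experiment} is a single-photon transistor with a static Hamiltonian, zero detunings and $\gamma_r=0$. There are two modes, each with one port. Identical ``gate'' atoms couple only to mode 1, and $L$ identical ``target'' atoms couple only to mode 2. Each group has cooperativity $C$, so $\|g\|^2=C\kappa\gamma_e$. Each gate atom interacts with strength $V$ with some subset of the targets, and there are no other interactions.

A first photon is stored in the gate atoms. When their control field is weak, their symmetric Rydberg state decays through the cavity and through $e$ in the ratio $C:1$. A photon with the time-reversed shape therefore loads this state with a probability that tends to $s=C/(1+C)$~\cite{Gorshkov2007}.

A second photon is then split equally between the port of mode 2 and a bypass. We let $O$ exchange these two output channels, so that $p$ is the mean real part of the reflection amplitude. Suppose that the excited gate atom interacts with a fraction $x$ of the targets. For large $V$ these targets act as two-level absorbers, while the others are transparent. A narrowband photon is then reflected with amplitude
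\begin{equation}\label{reflect}
\mathcal R(x)=1-\frac2{1+Cx}.
\end{equation}
We take the gate control so weak that the stored excitation is frozen during the second pulse. In these limits $p=(1-s)\mathcal R(0)+s\,\overline{\mathcal R}$, where the bar is the average over gate atoms.

\emph{The two clouds.} Choose distinct points $x_i=m_i/L$ in $[0,1]$, with integers $m_i$ and $i=0,\dots,K$. The divided-difference weights $\omega_i=\prod_{l\ne i}(x_i-x_l)^{-1}$ alternate in sign along the interval and satisfy
\begin{equation}\label{divided}
\sum_i\omega_iQ(x_i)=0\qquad\text{for all polynomials $Q$ of degree at most }K-1 .
\end{equation}
Cloud $\pm$ uses the indices with $\pm\omega_i>0$. For each such $i$ and each set $Z$ of $m_i$ targets, it contains $J|\omega_i|/\binom L{m_i}$ gate atoms that interact with exactly $Z$. The integer $J$ is chosen to clear all denominators. Taking $Q=1$ shows that the two clouds have equally many gate atoms.

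Fix a set $Y$ of at most $K-1$ targets and a subset $Y'\subseteq Y$. Among the sets $Z$ of size $m$, the fraction with $Z\cap Y=Y'$ is
\[
(m)_{|Y'|}\,(L-m)_{|Y|-|Y'|}\big/(L)_{|Y|},
\]
written in falling factorials. This is a polynomial in $m$ of degree at most $K-1$. By Eq.~\eqref{divided}, both clouds contain the same number of gate atoms with each pattern of interactions with $Y$. A cluster of at most $K$ atoms either has no gate atom or has at most $K-1$ targets. Hence the two clouds have identical $K$-atom data.

Their responses nevertheless differ:
\[
|p_+-p_-|=\frac{4s}{\sum_i|\omega_i|}\,\Big|\sum_i\frac{\omega_i}{1+Cx_i}\Big| .
\]
Take $L$ large, and let the $x_i$ approach the $K+1$ alternation points for degree $K-1$. By Eq.~\eqref{divided} we may subtract the best polynomial inside the sum, after which all terms have the same sign. The difference therefore tends to $4sE_{K-1}(C)$.

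A $K$-atom theory makes the same prediction for both clouds, so it errs on one of them by at least half of this difference. Using $C/(1+C)=4e^{-\chi}/(1+e^{-\chi})^2$,
\[
2sE_{K-1}(C)=\frac{16}{(1+e^{-\chi})^4}\,e^{-y}>e^{-y}.
\]
The inequality is strict, so finite $L$, $V$ and pulse lengths suffice.

Let $\epsilon_K$ be the infimum, over $K$-atom theories, of the worst-case error on the experiments of section~\ref{model} with given $n$ and $C$. For $n\ge2$, $K\ge1$ and $y>n$ we have shown that
\begin{equation}\label{minimax}
\boxed{\ e^{-y}\le\epsilon_K\le\Big(\frac{e\,y}n\Big)^{2n}e^{-y},\qquad
\lim_{K\to\infty}\epsilon_K^{1/K}=\frac{\sqrt{1+C}-1}{\sqrt{1+C}+1}\ }
\end{equation}
The lower bound does not need $y>n$. At $C=100$, for example, every theory built from pair data has a worst-case error above $1/2$. This is compatible with the success of pair models for particular observables, such as the stationary $g_2(0)$.

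\section{Decimating the Ensemble}\label{decimation}

The cluster sum has strong cancellations, which make it costly to sample at large $C$. We now give a second form of the theory. It uses more atoms, but its sampling cost does not grow with $C$. Define the single-atom cooperativities and their sum,
\[
\eta_j=\sup_t\sum_\mu\frac{|g_{j\mu}(t)|^2}{\kappa\gamma_e},\qquad C_{\rm tot}=\sum_j\eta_j ,
\]
discarding atoms with $\eta_j=0$. For atoms at rest, $C_{\rm tot}\le MC$.

Fix $\eta>0$ and draw independent Poisson integers $k_j$ with means $\eta_j/\eta$. Multiply the couplings of atom $j$ by $\sqrt{k_j\eta/\eta_j}$, and lower $k_j$ by one whenever that atom decays spontaneously. Leave the interactions unchanged. Atoms with $k_j=0$ drop out, so on average at most $C_{\rm tot}/\eta$ atoms remain. Let $\bar p(\eta)$ be the mean of $p$ over these decimated clouds.

\emph{The average as a quantum problem.} Give each atom an auxiliary oscillator $d_j$, prepared in the coherent state of amplitude $\zeta_j=\sqrt{\eta_j/\eta}$. In $B$, replace $\sigma_j^\dagger$ by $\sigma_j^\dagger d_j/\zeta_j$, and likewise for the adjoint. The sum of $d_j^\dagger d_j$, the excitation of atom $j$ and the number of its spontaneous decays is conserved. It commutes with $O$ and is Poisson distributed. Each sector of these conserved quantities is one decimated cloud, so the enlarged model gives exactly $\bar p(\eta)$.

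Writing $d_j=\zeta_j+b_j$, the oscillators $b_j$ start in vacuum and the Hamiltonian becomes $H+\sqrt\eta\,B_1$, with
\begin{equation}
B_1=\frac{\sqrt{\kappa\gamma_e}}2\sum_j\big(\sigma_j^\dagger b_j\hat a_j+{\rm h.c.}\big),\qquad
\hat a_j=\sum_\mu\frac{g_{j\mu}a_\mu}{\sqrt{\kappa\gamma_e\eta_j}} .
\end{equation}
Let $n_b=\sum_jb_j^\dagger b_j$. All states below have finite moments of $n_b$, so Eq.~\eqref{dissipation} applies to them. Since $\hat a_j^\dagger\hat a_j\le n_c$, we have $\sum_jb_j^\dagger b_j\hat a_j^\dagger\hat a_j\le n_bn_c$.

If a state $X$ has $n_b\le k-1$, only the part of $\Phi$ with $n_b\le k$ contributes to $\langle\Phi,B_1X\rangle_q$. Two applications of Cauchy-Schwarz then give
\begin{equation}\label{B1}
2|\langle\Phi,B_1X\rangle_q|\le\sqrt{k\kappa\gamma_e}\Big(\|n_e^{1/2}\Phi\|_q\|n_c^{1/2}X\|_q+\|n_c^{1/2}\Phi\|_q\|n_e^{1/2}X\|_q\Big)\le\sqrt k\,\|\Phi\|_D\|X\|_D .
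\end{equation}

\emph{Expansion in $\eta$.} Write the state of the enlarged model as
\[
\Psi=\sum_{l<k}\eta^{l/2}\Psi_l+\eta^{k/2}\,\Xi_k ,
\]
where $\Psi_l$ is the Dyson term of order $l$ in $B_1$. The state $\Psi_l$ is independent of $\eta$ and has $n_b\le l$, with $n_b\equiv l$ modulo 2. The term $\Psi_0$ is the state of the original $N$-atom system.

For $k\ge1$, both $\Psi_k$ and $\Xi_k$ start from zero and are driven by $F=-iB_1\Psi_{k-1}$. Their Hamiltonians are $H$ and $H+\sqrt\eta B_1$ respectively, and both are Hermitian. Let $\Phi$ be either state, and put $I(\Phi)=\int_0^T\|\Phi\|_D^2\,dt$. Equations~\eqref{dissipation} and \eqref{B1} give
\[
\|\Phi(T)\|_q^2+\theta I(\Phi)\le\sqrt{k\,I(\Phi)\,I(\Psi_{k-1})} .
\]
Hence $I(\Phi)\le kI(\Psi_{k-1})/\theta^2$ and $\|\Phi(T)\|_q^2\le kI(\Psi_{k-1})/(4\theta)$. Equation~\eqref{dissipation} with $F=0$ gives $I(\Psi_0)\le q^{-n}/\theta$. By induction and Eq.~\eqref{equiv},
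\begin{equation}\label{orders}
\|\Psi_k(T)\|,\ \|\Xi_k(T)\|\le\tfrac12\,q^{-n}\,\theta^{-k}\sqrt{k!}\qquad(k\ge1),
\end{equation}
while $\|\Psi_0\|=\|\Psi\|=1$.

Terms $\langle\Psi_k|O|\Psi_l\rangle$ with $k+l$ odd vanish by the parity of $n_b$. For any integer $\nu\ge1$ we therefore have
\[
\bar p(\eta)=p+\sum_{m=1}^{\nu-1}\beta_m\eta^m+\eta^\nu\Big[\langle\Xi_{2\nu}|O|\Psi\rangle+\sum_{k=0}^{2\nu-1}\langle\Psi_k|O|\Xi_{2\nu-k}\rangle\Big],
\]
with coefficients $\beta_m$ independent of $\eta$. By Eq.~\eqref{orders}, the bracket has modulus at most
\[
q^{-2n}\theta^{-2\nu}\sqrt{(2\nu)!}\,\Big[1+\frac14\sum_{k=1}^{2\nu-1}\binom{2\nu}k^{-1/2}\Big].
\]
The last sum is at most $2$, by Cauchy-Schwarz and $\sum_{k=1}^{2\nu-1}\binom{2\nu}{k}^{-1}\le2/\nu$. Using also $(2\nu)!\le4^\nu(\nu!)^2$,
\begin{equation}\label{remainder}
\Big|\bar p(\eta)-p-\sum_{m=1}^{\nu-1}\beta_m\eta^m\Big|\le\frac32\,q^{-2n}\,\nu!\,\Big(\frac{2\eta}{\theta^2}\Big)^\nu .
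\end{equation}
For $\nu=1$ and $\theta=1/(2n)$ we have $q^{-2n}\le9$, so $|\bar p(\eta)-p|\le108\,n^2\eta$. Plain decimation is thus controlled by the cooperativity of a single retained atom, with an error polynomial in the photon number.

\emph{Extrapolation.} We remove the higher terms by Richardson extrapolation, as in the generalized jackknife~\cite{Schucany}. The weights
\begin{equation}\label{weights}
w_i^{(\nu)}=\frac{(-1)^{\nu-i}\,i^\nu}{i!\,(\nu-i)!},\qquad i=1,\dots,\nu,
\end{equation}
satisfy $\sum_iw_i^{(\nu)}i^{-m}=\delta_{m0}$ for $0\le m<\nu$, because this sum is the $\nu$th finite difference of $i^{\nu-m}/\nu!$. The inequality $i^\nu\le\nu!\,e^i$ gives $\sum_i|w_i^{(\nu)}|\le(1+e)^\nu<4^\nu$. Also $\sum_i|w_i^{(\nu)}|\,i^{-\nu}<2^\nu/\nu!$. Insert $\eta=1/(48i)$ and $q=1/3$, so that $\theta=1/2$, in Eq.~\eqref{remainder}. The result is
\begin{equation}\label{decimated}
\boxed{\ \Big|\,p-\sum_{i=1}^\nu w_i^{(\nu)}\,\bar p\Big(\frac1{48\,i}\Big)\Big|\le\frac32\,3^{\,2n-\nu}\ }
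\end{equation}

Accuracy $\epsilon$ is reached at $\nu=2n+\lceil\log_3(3/2\epsilon)\rceil$. The clouds then contain on average at most $48\nu C_{\rm tot}$ atoms. Each sample lies in $[-1,1]$, so $O(16^\nu/\epsilon^2)$ samples suffice. At fixed $n$ this number is polynomial in $1/\epsilon$ and independent of the cloud. Appendix~\ref{samplesize} shows that, at fixed $n$, no sampling rule with polynomial overhead improves on the size $C_{\rm tot}\ln(1/\epsilon)$ by more than a constant factor.

\section{Outlook}\label{outlook}

We have given a multimode, many-polariton effective theory whose Hilbert space is set by the cooperativity in place of the atom number. Its error is bounded uniformly from weak interactions to perfect blockade, and its convergence rate is the best possible. It includes atomic motion, atomic saturation and the quantum jumps that accompany loss. It can therefore serve as a reference for smaller models of Laughlin states, photon sources and gates.

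The results have three limitations. First, the bounds are worst-case and the sampling costs are large. For two photons and several hundred atoms, direct numerics remains cheaper, and the gain lies in the scaling with $N$. Second, $n$ counts all injected photons, so a continuous drive is covered only in the weak-probe limit of section~\ref{stationary}. Third, the lower bound of section~\ref{limits} uses a general interaction matrix. Whether a theory specialized to van der Waals forces in a smooth cloud can converge faster remains open. It would also be useful to include correlated free-space emission, which we neglect, as does Ref.~\cite{GSS}.

\appendix

\section{Sampling the Cluster Sums}\label{sums}

By the parity argument of section~\ref{cluster}, $P_m$ is a polynomial of degree at most $m$ in the variables $\lambda_j^2$. Thus $p^{[K]}$ is a polynomial of degree at most $K$ in them.

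Draw $i$ atoms with replacement, with probabilities $\pi_j=\eta_j/C_{\rm tot}$. If atom $j$ is drawn $k_j$ times, set $\lambda_j^2=k_j/(i\pi_j)$. The multinomial factorial moments are
\[
\mathbb E\prod_j(k_j)_{m_j}=(i)_m\prod_j\pi_j^{m_j},\qquad m=\sum_jm_j .
\]
It follows that the mean of a monomial of degree $m\ge1$ in the $\lambda_j^2$ is a polynomial in $1/i$ of degree at most $m-1$, with constant term one. The weights \eqref{weights} then give the exact identity
\begin{equation}
p^{[K]}=\sum_{i=1}^Kw_i^{(K)}\;\mathbb E\big[p^{[K]}\text{ of a cloud formed from $i$ draws}\big].
\end{equation}
Every sampled cloud has at most $K$ atoms and satisfies $\|g\|^2\le C_{\rm tot}\kappa\gamma_e$. Suppose that the theory is built with $C=C_{\rm tot}$, which loses nothing for a single mode and atoms at rest, and that the bound \eqref{upper} is at most $\epsilon$. Then every sample is bounded by $1+\epsilon$, and $O(16^K/\epsilon^2)$ samples suffice for any $N$.

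\section{Minimal Sample Size}\label{samplesize}

Consider any rule that draws $K$ atoms independently with probabilities $\pi_j$ and, from their data, returns a number of modulus at most $W=\epsilon^{-a}$, with $a\ge0$. Suppose that its mean is within $\epsilon\le1/16$ of $p$ for every experiment with $C_{\rm tot}=C$.

At fixed $n$ and for $C\ge1$, Eq.~\eqref{decimated} yields such a rule with $K=O(C\ln(1/\epsilon))$. Indeed, a Poisson sample is a Poisson number of independent draws. Discarding samples with more than $144\nu C$ draws changes the mean by at most $4^\nu e^{-48\nu C}$, by the Chernoff bound.

For the converse, take one mode, one narrowband photon, $\gamma_r=0$ and $N$ equally coupled atoms, of which a fraction $x$ receives no control light. With the observable of section~\ref{limits}, $p=\mathcal R(x)$. As $N\to\infty$, repeated draws become negligible. Passing to a convergent subsequence if necessary, the mean output of the rule becomes
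\[
Q(x)=\sum_{i=0}^K\phi_i\binom Ki x^i(1-x)^{K-i},\qquad|\phi_i|\le W,
\]
with $|Q-\mathcal R|\le\epsilon$ on $[0,1]$. For complex $z$ we have $|Q(z)|\le W(|z|+|1-z|)^K\le We^{2K|z|}$.

Let $1\le b\le C$, and truncate the Taylor series of $Q$ at degree
\[
d=\big\lceil\log_2\big(We^{4Kb/C}/\epsilon\big)\big\rceil\le2(a+1)\ln(1/\epsilon)+6Kb/C .
\]
Cauchy's estimate on $|z|=2b/C$ shows that the truncation changes $Q$ by at most $\epsilon$ on $[0,b/C]$. The truncated polynomial therefore approximates $\mathcal R$ within $2\epsilon$ on that interval. Rescaling the interval and using Eq.~\eqref{cheb} gives
\[
2\epsilon\ge2E_d(b)\ge\tfrac12e^{-2d/\sqrt b},\qquad\text{so}\qquad d\ge\tfrac14\sqrt b\,\ln(1/\epsilon).
\]
Choose $\sqrt b=12(a+1)$ and compare the two bounds on $d$. For $C\ge144(a+1)^2$,
\begin{equation}\label{samplelower}
\boxed{\ K\ge\frac{C\,\ln(1/\epsilon)}{864\,(a+1)}\ }
\end{equation}

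\end{document}
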